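\documentclass[aps,pre,preprint,amsmath,amsfonts,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Optimal growth of the number of Floquet Weyl points in the multiband extended kicked Harper model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic driving can create arbitrarily many Weyl points in a lattice with short-range hopping. In the two-band extended kicked Harper model, their number grows linearly with the overall driving strength $g$. Here we treat the model with three or more bands. In a three-band case we find all band touching points and their chiralities exactly, and the number of Weyl points grows as $g^3$. This is optimal in two senses: no finite-range drive with finitely many steps exceeds order $g^3$, and no two-band drive with two steps exceeds order $g$. Both bounds are part of a general counting theorem, which also gives the asymptotic form $cg^r$, where $r$ is the number of independently varying instantaneous energies. For every band number $q\geq3$, we prove that $c>0$ whenever the spatial period of the hopping divides that of the kick, and we determine whether $r$ is $2$ or $3$. Finally, we obtain the Chern numbers of the three-band kicked Harper model, and hence its adiabatic pumping, in closed form at all driving strengths.
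\end{abstract}
\maketitle

\section{Introduction}

The kicked Harper model (KHM) is a standard model of quantum chaos, and it was among the first driven systems whose bands were assigned Chern numbers~\cite{Leboeuf}. Its topology keeps changing as the driving gets stronger. With three bands, a sequence of topological transitions was found numerically in the KHM and in the equivalent double kicked rotor~\cite{HoGong,Wang}. With two bands, strong kicks produce a growing number of Dirac cones~\cite{HoGong2}.

Bomantara, Raghava, Zhou, and Gong~\cite{BRZG} turned the KHM into a three-dimensional (3D) system by modulating both the hopping and the kick, and by using the two modulation phases as artificial quasimomenta. They solved the two-band case of this off-diagonal kicked Harper model (ODKHM) and showed that it hosts arbitrarily many Weyl points and line nodes. The case of more bands was left open. Later studies characterized the same Weyl points by dynamical invariants~\cite{Umer}, and used related drives to obtain type-II Weyl points~\cite{TypeII} and many linked nodal loops~\cite{Li}. The general band touching condition for two-band, two-step drives is given in Ref.~\cite{Xiong}.

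In Refs.~\cite{BRZG,Umer}, the number of Weyl points is linear in the kicking strength and does not depend on the hopping strength. It is natural to ask how fast this number can grow. Bounds are known for the number of Weyl points born from a single degeneracy~\cite{Pinter,Frank}, and their mean density is known for random matrices~\cite{Wilkinson}. We are not aware of an earlier sharp bound or general asymptotic law for a fixed lattice under increasingly strong driving.

The aim of this paper is to answer this question for the multiband ODKHM and for step drives in general. Let $g$ be a common factor multiplying all couplings. First, we solve a three-band case of the ODKHM exactly and find of order $g^3$ Weyl points, still with one kick per period and nearest-neighbor hopping. Secondly, we prove that no step drive has a larger exponent, and that a two-step drive needs at least three bands to beat linear growth. Thirdly, we establish an asymptotic law $cg^2$ or $cg^3$, with $c>0$, for the ODKHM with any number $q\geq3$ of bands, provided the period of the hopping divides that of the kick. Fourthly, we derive the complete topological phase diagram of the three-band KHM, which accounts for the transition points computed in Ref.~\cite{Wang}. All results are analytical.

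The plan is the following. Section~\ref{II} describes the model and solves the three-band case. Section~\ref{III} states the general counting theorem and applies it to the ODKHM. Section~\ref{IV} treats Chern numbers and pumping, and Sec.~\ref{V} concludes. The longer proofs are in the appendices.

\section{Emergence of Weyl points in the three-band ODKHM}\label{II}

\subsection{The model and its Weyl points}

With $\hbar$ and the kicking period set to one, the ODKHM is~\cite{BRZG}
\begin{equation}
H=\sum_n J_n\left(|n+1\rangle\langle n|+h.c.\right)+\sum_{n,j}V_n|n\rangle\langle n|\,\delta(t-j)\;,
\end{equation}
where
\begin{equation}
J_n=J+\lambda\cos(2\pi\beta_1n+\phi_y)\;,\qquad V_n=V\cos(2\pi\beta_2n+\phi_z)\;.
\end{equation}
Let $\beta_1=p_1/q_1$ and $\beta_2=p_2/q_2$ in lowest terms, and let $q$ be the least common multiple of $q_1$ and $q_2$. At quasimomentum $k$, the Floquet operator is the $q\times q$ matrix
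\begin{equation}
\U(x)=e^{-\ii A}e^{-\ii B}\;,\qquad A=e^{-\ii k}T+e^{\ii k}T^\dagger\;,
\label{floquet}
\end{equation}
with $T=\sum_nJ_n|n+1\rangle\langle n|$, $B=\sum_nV_n|n\rangle\langle n|$, and $n$ taken modulo $q$. As in Ref.~\cite{BRZG}, the point $x=(k,\phi_y,\phi_z)$ runs over the torus $[-\pi,\pi)^3$, which covers the primitive Brillouin zone $q$ times.

Suppose $z$ is an eigenvalue of $\U(x)$ of multiplicity exactly two, with projector $\Pi$. The two bands near it are described by a smooth $2\times2$ effective Hamiltonian, whose derivatives at $x$ are
\begin{equation}
\Pi\,\ii\,\U^\dagger\partial_\mu\U\,\Pi=v_{\mu0}+\sum_{\nu=1}^3v_{\mu\nu}\sigma_\nu\;,\qquad\mu=1,2,3\;.
\label{velocity}
\end{equation}
We call $(x,z)$ a Weyl point if the $3\times3$ matrix $v=(v_{\mu\nu})$ is invertible. Its chirality is $\chi=\mathrm{sgn}\det v$. By the implicit function theorem, a Weyl point is an isolated degeneracy and survives small smooth changes of $\U$.

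For $\beta_1=\beta_2=1/2$, positive couplings, and $V/\pi\notin\mathbb Z$, the Weyl points lie at $k=\pm\pi/2$, $\phi_y=\pm\pi/2$, and $V\cos\phi_z\in\pi\mathbb Z$~\cite{BRZG}. Their number is therefore
\begin{equation}
N=8\left(2\lfloor V/\pi\rfloor+1\right)\;.
\label{twoband}
\end{equation}

\subsection{Exact band touching points}

The two-band solution rests on the multiplication rule of Pauli matrices. For three bands we use the following lemma instead, which is proved in Appendix~\ref{appA}.

\begin{lemma}\label{lem1}
Let $U_1$ and $U_2$ be $3\times3$ unitary matrices with orthonormal eigenbases $|u_i\rangle$ and $|u'_j\rangle$, and let $W_{ij}=\langle u_i|u'_j\rangle$. Suppose that $\im(W_{ij}W_{i'j'}W^*_{ij'}W^*_{i'j})\neq0$ whenever $i\neq i'$ and $j\neq j'$. Then $U_1U_2$ has a repeated eigenvalue if and only if one factor is a multiple of the identity and the other has a repeated eigenvalue.
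\end{lemma}

Up to sign, the quantity in the hypothesis is the Jarlskog invariant of $W$~\cite{Jarlskog}.

We now take $\beta_1=0$ and $\beta_2=1/3$. All bonds then have the same hopping $J_0=J+\lambda\cos\phi_y$, and each slice of fixed $\phi_y$ is a three-band KHM. Let $\omega=e^{2\pi\ii/3}$, $S=\sum_n|n+1\rangle\langle n|$, and $\Omega=\sum_n\omega^n|n\rangle\langle n|$. Then
\begin{equation}
A=\xi S+\xi^*S^\dagger\;,\quad B=\zeta\Omega+\zeta^*\Omega^\dagger\;,\quad
\xi=J_0e^{-\ii k}\;,\quad\zeta=\frac V2e^{\ii\phi_z}\;.
\label{three}
\end{equation}
The eigenbases of $S$ and $\Omega$ have overlaps $\omega^{ij}/\sqrt3$. The product in Lemma~\ref{lem1} equals $\omega^{(i-i')(j-j')}/9$, which is not real, so the lemma applies at every $\xi$ and $\zeta$.

The eigenvalues of $A$ are $E_j=2\re(\xi\omega^j)$. Writing $\xi=\frac{2\pi}3(l_1+l_2\omega)$ with real $l_1,l_2$, we find $E_0-E_1=2\pi l_1$ and $E_2-E_1=2\pi l_2$. Hence $e^{-\ii A}$ is a multiple of the identity exactly when $\xi$ belongs to the triangular lattice
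\begin{equation}
\Lambda=\left\{\tfrac{2\pi}{3}(l_1+l_2\omega):\ l_1,l_2\in\mathbb Z\right\}\;,
\qquad\text{and then}\quad e^{-\ii A}=\omega^{l_1+l_2}\;.
\label{lattice}
\end{equation}
The same holds for $e^{-\ii B}$ and $\zeta$. We write $|\Lambda|$ for the set of lengths of the vectors in $\Lambda$.

\begin{theorem}\label{thm1}
Let $\beta_1=0$, $\beta_2=1/3$, $J>\lambda>0$, and $V>0$. Exclude the threshold values at which $J+\lambda$, $J-\lambda$, or $V/2$ is in $|\Lambda|$, or $\sqrt3V/2\pi$ is an integer. Put $\psi_n=\phi_z+(2n+1)\pi/3$. Two bands touch if and only if
\begin{equation}
(J+\lambda\cos\phi_y)e^{-\ii k}\in\Lambda\quad\text{and}\quad
\sqrt3V\sin\psi_n\in2\pi\mathbb Z\ \text{ for some }n\in\{0,1,2\}\;.
\label{touch}
\end{equation}
Every such point is a Weyl point, with $\chi=-\mathrm{sgn}(\sin\phi_y\cos\psi_n)$. Their number is
\begin{equation}
N=12\left(2\left\lfloor\frac{\sqrt3V}{2\pi}\right\rfloor+1\right)
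\#\{\mu\in\Lambda:\ J-\lambda<|\mu|<J+\lambda\}\;.
\label{count}
\end{equation}
\end{theorem}

To prove this, note that $\zeta\notin\Lambda$, so $e^{-\ii B}$ is never a multiple of the identity. By Lemma~\ref{lem1}, the bands touch exactly when $\xi\in\Lambda$ and two of the $V_n$ agree modulo $2\pi$. Since $V_n-V_{n+1}=\sqrt3V\sin\psi_n$, this is Eq.~(\ref{touch}). Only one $n$ can occur at a given point, and the degenerate subspace is spanned by $|n\rangle$ and $|n+1\rangle$.

The matrices $A$ at different $\xi$ commute, and $e^{-\ii B}$ acts as a number on this subspace. Equation~(\ref{velocity}) is thus the restriction of $\partial_\mu(A+B)$ to it. To first order, the traceless part of the effective Hamiltonian is
\begin{equation}
h_{\rm eff}=\re(\delta\xi)\,\sigma_x+\im(\delta\xi)\,\sigma_y+\frac{\sqrt3}{2}V\cos\psi_n\,\delta\phi_z\,\sigma_z\;,
\end{equation}
which gives $\det v=-\frac{\sqrt3}{2}\lambda VJ_0\sin\phi_y\cos\psi_n$. This is nonzero away from the excluded thresholds. Each lattice point in the annulus gives one value of $k$ and two of $\phi_y$. Each of the three values of $n$, with each integer of modulus below $\sqrt3V/2\pi$, gives two values of $\phi_z$. This proves Eq.~(\ref{count}) and the theorem.

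For example, at $J=3$, $\lambda=1$, and $V=5$ the annulus contains $12$ lattice points. There are then $432$ Weyl points, compared with $24$ in Eq.~(\ref{twoband}), or $144$ compared with $12$ per primitive zone.

Now replace $(J,\lambda,V)$ by $(gJ,g\lambda,gV)$. The annulus has area $4\pi J\lambda g^2$, and a unit cell of $\Lambda$ has area $2\sqrt3\pi^2/9$. Away from the thresholds we obtain
\begin{equation}
N(g)=\frac{216}{\pi^2}\,J\lambda V\,g^3+O(g^2)\;,
\label{cubic}
\end{equation}
whereas Eq.~(\ref{twoband}) gives $16Vg/\pi+O(1)$.

\section{Number of Weyl points under strong driving}\label{III}

\subsection{General step drives}

Consider a drive with $M$ steps,
\begin{equation}
\U_g(x)=e^{-\ii gH_1(x)}\cdots e^{-\ii gH_M(x)}\;,
\label{steps}
\end{equation}
where the $H_a$ are Hermitian $q\times q$ matrices whose entries are trigonometric polynomials on the 3D torus. This covers every periodic sequence of kicks and quenches with finite-range hopping. Let $N(g)$ be the number of Weyl points. Line nodes and other degeneracies may be present, but are not counted.

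Let $\Phi(x)\in\mathbb R^{Mq}$ list the eigenvalues of $H_1(x),\dots,H_M(x)$, each set in increasing order. We call the dimension $r$ of the image of $\Phi$ the \emph{spectral rank} of the drive. Equivalently, $r$ is the largest rank of the Jacobian of the coefficients of the $M$ characteristic polynomials. Thus $r\leq3$, and we assume $r\geq1$.

\begin{theorem}\label{thm2}
For any drive of the form~(\ref{steps}) there is a constant $C$ such that the following hold.
\begin{enumerate}
\item[(i)] $N(g)\leq Cg^r\leq Cg^3$ for all $g\geq1$.
\item[(ii)] Suppose that no integer combination of the components of $\Phi$ equals a nonzero constant on an open set. Then $c=\lim_{g\to\infty}N(g)/g^r$ exists.
\item[(iii)] If $q=M=2$, then $N(g)\leq Cg$ for all $g\geq1$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{appB}. The phases $g\Phi(x)$ pass through about $g^r$ periodicity cells, and each cell accounts for a bounded number of Weyl points. The limit exists because these phases become equidistributed.

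By part (i), the exponent in Eq.~(\ref{cubic}) cannot be raised by any fixed number of additional bands or steps, or by any longer finite hopping range. By part (iii), the linear growth in Eq.~(\ref{twoband}) is the best possible for two bands and two steps. Three is therefore the smallest number of bands at which a singly kicked lattice reaches the maximal exponent.

\subsection{The ODKHM with any number of bands}

Theorem~\ref{thm2} allows $c=0$. The next result, proved in Appendix~\ref{appC}, excludes this for an infinite family of modulations and at all values of the couplings.

\begin{theorem}\label{thm3}
Consider the ODKHM with rational $\beta_1,\beta_2$ and couplings $(gJ,g\lambda,gV)$, where $\lambda V\neq0$. Then $N(g)=cg^r+o(g^r)$. If $q_1$ divides $q_2$ and $q=q_2\geq3$, then $c>0$ and
\begin{equation}
r=\begin{cases}
2&\text{if $q=q_1$, or if $q=2q_1$ with $q_1$ odd,}\\
3&\text{otherwise.}
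\end{cases}
\label{rank}
\end{equation}
\end{theorem}

In particular, the direct generalization $\beta_1=\beta_2=p/q$ of Ref.~\cite{BRZG} has a quadratic law for every $q\geq3$. Cubic growth is prevented there by a Chambers relation~\cite{Chambers}, which makes all hopping energies depend on $k$ and $\phi_y$ through a single function. Cubic growth occurs, for instance, at $(\beta_1,\beta_2)=(1/2,1/4)$, and at $(0,p/q)$ for every $q\geq3$.

\section{Chern numbers and adiabatic pumping}\label{IV}

We return to the model~(\ref{three}) at fixed $\phi_y$, which is the three-band KHM. If neither $|J_0|$ nor $|V|/2$ is in $|\Lambda|$, Lemma~\ref{lem1} shows that the bands do not touch at any $(k,\phi_z)$. Since $\det\U=1$, the quasienergies have unique representatives with
\begin{equation}
\varepsilon_{-1}<\varepsilon_0<\varepsilon_1<\varepsilon_{-1}+2\pi\;,\qquad
\varepsilon_{-1}+\varepsilon_0+\varepsilon_1=0\;.
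\label{labels}
\end{equation}
This labels the bands continuously. Let $\mathcal C_j$ be the Chern number of band $j$ over the primitive $(k,\phi_z)$ zone. We choose the orientation in which the static Harper model at flux $1/3$ has Chern numbers $(1,-2,1)$~\cite{TKNN}. Define
\begin{equation}
D(R)=\sum_{l_1,l_2\in\mathbb Z:\ \frac{2\pi}{3}|l_1+l_2\omega|<R}\omega^{l_1+l_2}\;.
\end{equation}

\begin{theorem}\label{thm4}
If neither $|J_0|$ nor $|V|/2$ is in $|\Lambda|$, then
\begin{equation}
(\mathcal C_{-1},\mathcal C_0,\mathcal C_1)=D(|J_0|)\,D(|V|/2)\,(1,-2,1)\;.
\label{chern}
\end{equation}
For $R>0$, $D(R)$ is an integer congruent to $1$ modulo $3$. Hence none of these Chern numbers is ever zero.
\end{theorem}

The proof is in Appendix~\ref{appD}. As $R$ passes through $\frac{2\pi}3$ times $1$, $\sqrt3$, $2$, and $\sqrt7$, the function $D$ takes the successive values $1,-2,4,1,-5$. In the usual notation of the KHM, $K/\hbar=V$ and $L/\hbar=2J_0$. The first three transitions on the line $K=L$ are therefore at
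\begin{equation}
K/\hbar=\frac{4\pi}{3}\approx4.19\;,\qquad\frac{4\pi}{\sqrt3}\approx7.26\;,\qquad\frac{8\pi}{3}\approx8.38\;.
\end{equation}
Wang \emph{et al.}~\cite{Wang}, who also wrote down the three-band characteristic polynomial at zero phase shift, located these transitions numerically at $4.20$, $7.25$, and $8.40$, with an uncertainty of $0.05$.

A Wannier state of band $j$ moves by $\mathcal C_j$ unit cells when $\phi_z$ is swept adiabatically through one cycle, with the sign set by the direction of the sweep~\cite{Thouless,HoGong}. Equation~(\ref{chern}) thus gives the pumped displacement at every driving strength. As a function of $\phi_y$, this displacement can jump only on the planes that contain the Weyl points of Eq.~(\ref{touch}).

\section{Concluding remarks}\label{V}

Passing from two bands to three raises the number of Weyl points of the ODKHM from order $g$ to order $g^3$, which is the largest order any finite-range step drive can have. In the three-band case of Sec.~\ref{II}, the positions, chiralities, and slice Chern numbers are all explicit. For any $q\geq3$ with $q_1$ dividing $q_2$, the count has a quadratic or cubic asymptotic law with a positive coefficient.

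Several questions remain. When $q_1$ does not divide $q_2$, the coefficient $c$ exists, but we have not determined when it is positive. Some condition is needed, since for $q_2=1$ the kick is an overall phase and there are no Weyl points. We have evaluated $c$ only in Eq.~(\ref{cubic}). It would also be useful to describe the Fermi arcs of the multiband model, and to extend Theorem~\ref{thm2} to harmonic driving.

\appendix

\section{Proof of Lemma~\ref{lem1}}\label{appA}

The condition is clearly sufficient. Conversely, let $z$ be a repeated eigenvalue of $U_1U_2$. Then $U_1-zU_2^\dagger$ has rank at most one. Let $a_i$ and $b_j$ be the eigenvalues of $U_1$ and $zU_2^\dagger$, so that $\langle u_i|U_1-zU_2^\dagger|u'_j\rangle=(a_i-b_j)W_{ij}$. The vanishing of a $2\times2$ minor reads
\begin{equation}
R\,W_{ij}W_{i'j'}=R'\,W_{ij'}W_{i'j}\;,
\end{equation}
where $R=(a_i-b_j)(a_{i'}-b_{j'})$ and $R'=(a_i-b_{j'})(a_{i'}-b_j)$. Since $e^{\ii\alpha}-e^{\ii\beta}=2\ii e^{\ii(\alpha+\beta)/2}\sin\frac{\alpha-\beta}{2}$, both $R$ and $R'$ are real multiples of $(a_ia_{i'}b_jb_{j'})^{1/2}$. By hypothesis, $W_{ij}W_{i'j'}$ and $W_{ij'}W_{i'j}$ are linearly independent over the reals. Hence $R=R'=0$, and
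\begin{equation}
0=R-R'=(a_i-a_{i'})(b_j-b_{j'})
\end{equation}
for all $i\neq i'$ and $j\neq j'$. So either all $a_i$ or all $b_j$ are equal. One factor is then a multiple of the identity, and the other must carry the repeated eigenvalue. \qed

\section{Proof of Theorem~\ref{thm2}}\label{appB}

We call a set \emph{definable} if it is obtained by finite unions, intersections, complements, and projections from equations and inequalities involving polynomials and analytic functions restricted to compact boxes. These are the globally subanalytic sets. A function is definable if its graph is. Derivatives of definable functions are definable, and from a definable family of nonempty sets one can select elements definably. We use three standard facts.
\begin{enumerate}
\item[(F1)] In a definable family of sets, the number of connected components is uniformly bounded~\cite{Dries,DriesMiller}.
\item[(F2)] A definable function is continuous outside a definable subset of its domain of smaller dimension. For a nonempty definable set $Z$, the set $\overline Z\setminus Z$ has smaller dimension than $Z$~\cite{Dries,DriesMiller}.
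\item[(F3)] For a semialgebraic set of dimension $r$ there is a constant $C$ such that, for $0<h\leq\delta$, its intersection with any ball of radius $\delta$ is covered by $C(\delta/h)^r$ balls of radius $h$ (Ref.~\cite{Yomdin}, Chap.~5).
\end{enumerate}
Counting the solutions of trigonometric equations one period at a time goes back to Khovanskii~\cite{Khovanskii}. The averaging over small windows below is similar to that used by Nazarov and Sodin for nodal domains~\cite{Nazarov}.

\subsection{Upper bounds}

In terms of the sines and cosines of $x$, the map $\Phi$ is continuous and semialgebraic. Its image $\Sigma$ is thus a compact semialgebraic set of dimension $r$. Choose definable unitary matrices $W_a(x)$ that diagonalize $H_a(x)$ with ordered eigenvalues. For $\theta=(\theta_1,\dots,\theta_M)\in\mathbb R^{Mq}$, put
\begin{equation}
\U(x,\theta)=\prod_{a=1}^MW_a(x)\,e^{-\ii\,\mathrm{diag}\,\theta_a}\,W_a(x)^\dagger\;,
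\qquad\text{so that}\quad\U_g(x)=\U(x,g\Phi(x))\;.
\end{equation}
For $g>0$ and $\mathbf m\in\mathbb R^{Mq}$, let $Z_{g,\mathbf m}$ be the set of pairs $(x,z)$ such that $\theta=g\Phi(x)-2\pi\mathbf m$ lies in $[0,2\pi)^{Mq}$ and $z$ is a repeated eigenvalue of $\U(x,\theta)$. Only bounded phases are exponentiated, so this family is definable.

For integer $\mathbf m$, these sets partition the degeneracies of $\U_g$. A Weyl point is isolated, so it is a connected component of the set containing it. By (F1), each cube of the grid of spacing $2\pi/g$ contains $\Phi(x)$ for a bounded number of Weyl points. By (F3), $\Sigma$ meets $O(g^r)$ of these cubes. This proves (i).

For (iii), let $\mathbf a\cdot\sigma$ and $\mathbf b\cdot\sigma$ be the traceless parts of $H_1$ and $H_2$. The bands touch when $e^{-\ii g\mathbf a\cdot\sigma}=\pm e^{\ii g\mathbf b\cdot\sigma}$. As in Ref.~\cite{Xiong}, there are two cases.

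If $\mathbf a\times\mathbf b\neq0$, this requires $\sin g|\mathbf a|=\sin g|\mathbf b|=0$. At such a point, every derivative of $e^{-\ii g\mathbf a\cdot\sigma}=\cos g|\mathbf a|-\ii\sin(g|\mathbf a|)\,\mathbf a\cdot\sigma/|\mathbf a|$ is a multiple of $\mathbf a\cdot\sigma$, and likewise for $\mathbf b$. So $v$ has rank at most two, and the point is not a Weyl point.

If $\mathbf a\times\mathbf b=0$, the two steps commute. Every Weyl point therefore lies in one of the sets
\begin{equation}
\{x:\ \mathbf a\times\mathbf b=0,\ g|\mathbf a+\mathbf b|=l\pi\}\;,\qquad l=0,1,2,\dots
\end{equation}
These sets consist of band touching points, so the Weyl point is isolated in its set. Only $O(g)$ of them are nonempty, and (F1) gives (iii).

\subsection{Existence of the limit}

By semialgebraic stratification, there is a closed semialgebraic set $\Sigma'\subset\Sigma$ of dimension below $r$ such that $\Sigma\setminus\Sigma'$ is a finite disjoint union of relatively open \emph{pieces} with the following properties. Each piece is the image of a connected open set $O\subset\mathbb R^r$ under an analytic semialgebraic embedding $\Psi$. On it, any two coordinates are either always or never equal.

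Fix a piece, and say that $x$ lies over it if $\Phi(x)=\Psi(u(x))$ for some $u(x)\in O$. Such $x$ form an open set on which all multiplicities are constant. Hence $u(x)$ and the spectral projectors of the $H_a$ are analytic there.

\emph{Equidistribution.} Let $\mathfrak g\subset\mathbb R^{Mq}$ be the common kernel of all integer vectors $\mathbf m$ with $\mathbf m\cdot\Psi\equiv0$. Its image modulo $2\pi$ is a torus $G$, with normalized Haar measure $d\theta$. The space $\mathfrak g$ contains all values and derivatives of $\Psi$. For $\theta\in G$, equal eigenvalues receive equal phases, so $\U(x,\theta)$ is analytic. For continuous $f$ of compact support in $O\times G$,
\begin{equation}
\lim_{g\to\infty}\int_Of(u,g\Psi(u))\,du=\int_O\int_Gf(u,\theta)\,d\theta\,du\;.
\label{equi}
\end{equation}
It suffices to check this for $f=\rho(u)e^{\ii\mathbf m\cdot\theta}$ with a character that is nontrivial on $G$. Then $\mathbf m\cdot\Psi\not\equiv0$, so by the hypothesis of (ii) this analytic function is not constant. Its gradient vanishes only on a null set, so it maps $\rho\,du$ to an absolutely continuous measure. The Riemann--Lebesgue lemma gives Eq.~(\ref{equi}).

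\emph{Local counts.} Let $K\subset O$ be a finite union of closed boxes. For $u\in K$, $\theta\in G$, and small $h>0$, let $\mathcal N(h,u,\theta)$ be the number of Weyl points of
\begin{equation}
x\mapsto\U\Big(x,\ \theta+\frac{\Phi(x)-\Psi(u)}{h}\Big)\qquad\text{with }u(x)\in u+h(0,1)^r\;.
\label{window}
\end{equation}
The phases here are uniformly bounded, so these Weyl points form a definable family of discrete sets. By (F1), $\mathcal N$ is bounded, and it is then a definable function with integer values.

By (F2), the discontinuities of $\mathcal N$ in $h>0$ form a set of dimension at most $r+\dim G$. Its closure meets $h=0$ in a closed set $Z$ of smaller dimension, which is therefore null in $K\times G$. Near an interior point of $K\times G$ outside $Z$, the function $\mathcal N$ is constant for all small $h>0$. Call this constant $\mathcal N_0(u,\theta)$.

Let $\rho\geq0$ be continuous and supported in the interior of $K$. We claim that
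\begin{equation}
\lim_{g\to\infty}\int\rho(u)\,\mathcal N(1/g,u,g\Psi(u))\,du=\iint\rho\,\mathcal N_0\,d\theta\,du\;.
\label{average}
\end{equation}
Take a continuous function $0\leq\varphi\leq1$ that vanishes near $Z$, with $\iint\rho(1-\varphi)$ as small as we like. By compactness, $\mathcal N=\mathcal N_0$ on the support of $\rho\varphi$ for small $h$. Now apply Eq.~(\ref{equi}) to the continuous functions $\rho\varphi\mathcal N_0$ and $\rho(1-\varphi)$. Since $\mathcal N$ is bounded, Eq.~(\ref{average}) follows.

For $h=1/g$ and $\theta=g\Psi(u)$, the family~(\ref{window}) is $\U_g$ itself. Each of its Weyl points is counted for $u$ in a cube of volume $g^{-r}$ with a corner at $u(x)$. By (i) and the uniform continuity of $\rho$, the integral on the left of Eq.~(\ref{average}) equals $g^{-r}\sum\rho(u(x))+o(1)$, summed over the Weyl points that lie over the piece.

\emph{The remainder.} By (F3), the $\delta$-neighborhood of $\Sigma'$ is covered by $O(\delta^{1-r})$ balls of radius $2\delta$. For $g\geq1/\delta$, the part of $\Sigma$ in each ball meets $O((\delta g)^r)$ grid cubes. This neighborhood therefore accounts for $O(\delta g^r)$ Weyl points. The rest of each piece is compact, and we may choose $0\leq\rho\leq1$ equal to one on it. Letting $g\to\infty$ and then $\delta\to0$ proves (ii), with
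\begin{equation}
c=\sum_{\rm pieces}\int_O\int_G\mathcal N_0(u,\theta)\,d\theta\,du\;.
\label{constant}
\end{equation}
\qed

\subsection{A criterion for $c>0$}

\begin{lemma}\label{lem2}
Assume the hypothesis of Theorem~\ref{thm2}(ii). Let $x_0$ lie over a piece, let $d\Phi(x_0)$ have rank $r$, and let $\theta_0\in G$. Consider the three-parameter family $\U(x,\theta_0+\delta\theta)$, with $x$ on the level set of $\Phi$ through $x_0$ and $\delta\theta$ in the image of $d\Phi(x_0)$. If it has a Weyl point at $x=x_0$, $\delta\theta=0$, then $c>0$.
\end{lemma}

To see this, use coordinates $(u,\tau)$ near $x_0=(u_0,\tau_0)$, with $\tau\in\mathbb R^{3-r}$. Substituting $u(x)=u+hs$ turns Eq.~(\ref{window}) into
\begin{equation}
(s,\tau)\mapsto\U\Big((u+hs,\tau),\ \theta+\frac{\Psi(u+hs)-\Psi(u)}{h}\Big)\;.
\end{equation}
This is analytic in all variables, also at $h=0$, where the phase is $\theta+\Psi'(u)s$. Let $s_0$ be the center of $(0,1)^r$. At $h=0$, $u=u_0$, and $\theta=\theta_0-\Psi'(u_0)s_0$, there is by assumption a Weyl point at $(s_0,\tau_0)$. It persists for all nearby $(h,u,\theta)$. Thus $\mathcal N_0\geq1$ on an open set, and Eq.~(\ref{constant}) is positive. \qed

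\section{Proof of Theorem~\ref{thm3}}\label{appC}

We write $E_j$ and $P_j$ for the eigenvalues and projectors of $A$, and $\partial_y$ for $\partial/\partial\phi_y$. Also, $J_n'=\partial_yJ_n$, $V_n'=\partial V_n/\partial\phi_z$, and $B'=\partial B/\partial\phi_z$.

\subsection{Absence of constant relations}

Suppose that $\sum_jm_jE_j+\sum_nm'_nV_n$ is constant on an open set. The two sums depend on different variables, so each is constant. The second is a pure first harmonic in $\phi_z$, so it is zero.

For the first, fix $\phi_y$ with all $J_n\neq0$, and put $w=e^{-\ii k}$. The matrix $T$ has characteristic polynomial $E^q-\prod_nJ_n$, and hence simple eigenvalues. For large $|w|$, each eigenvalue of $A=w(T+w^{-2}T^\dagger)$ is thus $w$ times an analytic function of $w^{-2}$. The $E_j$ are algebraic functions of $w$, so the relation can be continued to large $|w|$ along a path that avoids the branch points. There the sum is odd in $w$, so the constant is zero. Theorem~\ref{thm2}(ii) now gives $N(g)=cg^r+o(g^r)$.

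From here on, $q_1$ divides $q_2=q\geq3$.

\subsection{Spectral rank}

The kick contributes one to $r$, so it remains to find the rank of the spectrum of $A$ as a function of $(k,\phi_y)$. Let $A_1$ be the hopping matrix for a cell of $q_1$ sites. For $j<q_1$, a closed walk of $j$ steps cannot wind around the cell, so $\tr A_1^j$ does not depend on $k$. It is a trigonometric polynomial in $\phi_y$ of degree at most $j$, and it is invariant under $\phi_y\to\phi_y+2\pi\beta_1$. Hence it is constant. Newton's identities give the Chambers relation
\begin{equation}
\det(E-A_1)=Q(E)-a(\phi_y)\cos q_1k-b(\phi_y)\;,
\end{equation}
where $Q$ has constant coefficients and $Q(0)=0$.

In the expansion of $\det(-A_1)$, the two cyclic permutations give $a=2\prod_{n=1}^{q_1}J_n$. For odd $q_1$ we have $b=0$. For even $q_1$, the two dimer coverings give $b=\pm(\prod_{n\,\rm odd}J_n^2+\prod_{n\,\rm even}J_n^2)$. These formulas also hold for $q_1=1,2$, by inspection. Since $\lambda\neq0$, the function $a^2$ is not constant. For even $q_1$, the coefficients of $e^{\ii q_1\phi_y}$ in the two products are nonzero and have ratio $e^{2\pi\ii\beta_1q_1}=1$, so $b$ is not constant either.

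Put $m=q/q_1$. The matrix $A$ is equivalent to the direct sum of $A_1(k+2\pi l/q)$ over $l=0,\dots,m-1$. Therefore
\begin{equation}
\det(E-A)=\prod_l[Q(E)-F_l]\;,\qquad F_l=a\cos(q_1k+2\pi l/m)+b\;.
\end{equation}
In every case, the constant coefficient depends on $k$ through the term $-2(\prod_{n=1}^qJ_n)\cos qk$.

If $m=1$, the product is $Q-F_0$. If $m=2$ and $q_1$ is odd, it is $Q^2-F_0^2$. In both cases only the constant coefficient varies, so $r=2$.

In the other cases, $\tr Q(A)=qb$, and for $m\geq3$ also $\tr Q(A)^2=q(b^2+a^2/2)$. At least one of these spectral invariants is a nonconstant function of $\phi_y$ alone. Together with $\det A$, it gives rank two, so $r=3$. This proves Eq.~(\ref{rank}).

\subsection{Two identities and a choice of kick phases}

Call $x$ \emph{regular} if it lies over a piece, $d\Phi(x)$ has rank $r$, $A$ and $B$ have simple spectra, and $J_n\neq0$ and $V_n'\neq V_{n+1}'$ for all $n$. Almost every $x$ is regular. At such a point, for $X=\sum_jf_jP_j$ with real $f_j$, define
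\begin{equation}
\gamma_n[X]=e^{\ii k}\langle n+1|X|n\rangle\;,\qquad
X_k=\sum_j(\partial_kE_j)P_j\;,\qquad X_y=\sum_j(\partial_yE_j)P_j\;.
\end{equation}
Since $XA$ is Hermitian, $\langle n|XA|n\rangle=J_n\gamma_n^*+J_{n-1}\gamma_{n-1}$ is real. Hence $J_n\im\gamma_n$ does not depend on $n$. Direct evaluation gives $\tr(X\partial_kA)=-2\sum_nJ_n\im\gamma_n$ and $\tr(X\partial_yA)=2\sum_nJ_n'\re\gamma_n$. By the Hellmann--Feynman theorem, these traces equal $\tr(XX_k)$ and $\tr(XX_y)$. Thus
\begin{align}
\im\gamma_n[X]&=-\frac{\tr(XX_k)}{2qJ_n}\;,\label{id1}\\
2\sum_nJ_n'\re\gamma_n[X]&=\tr(XX_y)\;.\label{id2}
\end{align}

We describe an element of $\mathfrak g$ by the two Hermitian matrices it places in the exponents of $\U(x,\theta)$. Since $\mathfrak g$ contains $\Phi$ and its derivatives, it contains $(A,B)$, $(X_k,0)$, $(X_y,0)$, $(0,B')$, and $(0,B'')=(0,-B)$. It therefore contains $(A,0)$. For each $n$, it also contains $(0,\eta)$ with
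\begin{equation}
\eta=\sum_j\cos\left[2\pi\beta_2\left(j-n-\tfrac12\right)\right]|j\rangle\langle j|\;,
\label{eta}
\end{equation}
because $\eta$ is a real combination of $B$ and $B'$. Since $q_2=q$, the common value of $\eta$ on the sites $n$ and $n+1$ occurs on no other site. So $e^{-\ii\eta}$ has an eigenvalue of multiplicity exactly two, with projector $\Pi$ onto these two sites. We now choose $n$ so that Lemma~\ref{lem2} applies.

\subsection{Positivity for $r=3$}

Let $x_0$ be regular. Then $X_k$ and $X_y$ are linearly independent, so
\begin{equation}
X_\perp=X_y-\frac{\tr(X_yX_k)}{\tr X_k^2}X_k\neq0\;.
\end{equation}
By Eq.~(\ref{id1}), every $\gamma_n[X_\perp]$ is real and no $\gamma_n[X_k]$ is real. Since $\tr(X_\perp X_y)=\tr X_\perp^2>0$, Eq.~(\ref{id2}) provides an $n$ with $\gamma_n[X_\perp]\neq0$. For this $n$, the numbers $\gamma_n[X_k]$ and $\gamma_n[X_y]$ are linearly independent over the reals.

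The level set of $\Phi$ is locally a point. With $\theta_0=(0,\eta)$, the family in Lemma~\ref{lem2} is
\begin{equation}
e^{-\ii(s_1X_k+s_2X_y)}\,e^{-\ii(\eta+s_3B')}\;.
\end{equation}
At $s=0$, the matrices~(\ref{velocity}) are $\Pi X_k\Pi$, $\Pi X_y\Pi$, and $\Pi B'\Pi$. The first two have independent off-diagonal parts. The third is diagonal and has a nonzero traceless part. So $s=0$ is a Weyl point, and $c>0$.

\subsection{Positivity for $r=2$}

Here $\det(E-A)=\widetilde Q(E)-F(k,\phi_y)$, where $\widetilde Q$ has constant coefficients and $F$ is $2(\prod_{n=1}^qJ_n)\cos qk$ plus a function of $\phi_y$. Consequently
\begin{equation}
X_k=(\partial_kF)X_F\;,\qquad X_y=(\partial_yF)X_F\;,\qquad X_F=\widetilde Q'(A)^{-1}\;.
\end{equation}
The difference $F(0,\phi_y)-F(\pi/q,\phi_y)=4\prod_nJ_n$ is not constant. We can thus choose $k_0\in\{0,\pi/q\}$ such that $F(k_0,\phi_y)$ is not constant. Almost everywhere on the plane $k=k_0$, the spectra are then simple and the restriction of $\Phi$ has rank two. Since $\dim\Sigma'<2$, this plane contains a regular point $x_0$ with $\partial_yF\neq0$. At $x_0$ we also have $\partial_kF=0$ and $\partial_k^2F\neq0$.

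The level set of $\Phi$ through $x_0$ is the curve on which $F$ and $\phi_z$ are constant. It can be parametrized by $k$, with $d\phi_y/dk=0$ at $k_0$. The eigenvalues of $A$ and $X_F$ are constant along it.

At $x_0$, all $\gamma_n[X_F]$ are real by Eq.~(\ref{id1}). Since $\tr(X_FX_y)=\partial_yF\,\tr X_F^2\neq0$, Eq.~(\ref{id2}) provides an $n$ with $\gamma_n[X_F]\neq0$. Fix this $n$ and put
\begin{equation}
X=X_F-\kappa A\;,\qquad\kappa=\left.\gamma_n[X_F]/J_n\right|_{x_0}\;.
\end{equation}
Since $\gamma_n[A]=J_n$, we have $\gamma_n[X]=0$ at $x_0$.

Because $q\geq3$, the trace of $A^2$ is fixed by $\widetilde Q$ alone. Differentiating it in $\phi_y$ gives $\tr(AX_F)=0$, and so $\tr(XX_F)=\tr X_F^2$. Along the level curve, Eq.~(\ref{id1}) then yields
\begin{equation}
\frac{d}{dk}\im\gamma_n[X]\Big|_{k_0}=-\frac{\partial_k^2F\,\tr X_F^2}{2qJ_n}\neq0\;.
\label{slope}
\end{equation}

For small $\epsilon$, consider the family with parameters $(k,s_1,s_2)$,
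\begin{equation}
e^{-\ii\epsilon(X+s_1X_F)}\,e^{-\ii(\eta+\epsilon s_2B')}\;,
\label{seed}
\end{equation}
where $k$ runs along the level curve. Its phases lie in $G$, and for $\epsilon\neq0$ the variations of $s_1$ and $s_2$ span the image of $d\Phi$. At $\epsilon=0$ it equals the constant matrix $e^{-\ii\eta}$. The traceless part of its effective $2\times2$ Hamiltonian, divided by $\epsilon$, is therefore analytic in $(\epsilon,k,s_1,s_2)$. At $\epsilon=0$, this quotient is the traceless part of
\begin{equation}
\Pi\,(X+s_1X_F+s_2B')\,\Pi\;.
\end{equation}

This traceless part vanishes at $k=k_0$, $s_1=0$, and one value of $s_2$, because $\gamma_n[X]=0$ and $V_n'\neq V_{n+1}'$. At that point its $s_2$ derivative is diagonal and nonzero. Apart from a common factor $e^{-\ii k_0}$, the off-diagonal element of its $s_1$ derivative is real and nonzero. That of its $k$ derivative is not real, by Eq.~(\ref{slope}). The three derivatives are thus independent.

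By the implicit function theorem, the family~(\ref{seed}) has a Weyl point with $k$ near $k_0$ for every small $\epsilon>0$. Fixing one such $\epsilon$ and applying Lemma~\ref{lem2} at that point gives $c>0$. \qed

\section{Proof of Theorem~\ref{thm4}}\label{appD}

Regard $\U$ as a function of the two complex variables $\xi$ and $\zeta$ of Eq.~(\ref{three}). By Lemma~\ref{lem1}, its spectrum is simple on $(\mathbb C\setminus\Lambda)\times(\mathbb C\setminus\Lambda)$. With the labels~(\ref{labels}), each band has a Berry curvature there, which is a closed two-form. Its flux through the torus $|\xi|=|J_0|$, $|\zeta|=|V|/2$ is $6\pi\mathcal C_j$, since this torus covers the primitive zone three times.

In $\mathbb C\setminus\Lambda$, a circle is homologous to the sum of small circles around the lattice points it encloses. By Stokes' theorem, the flux is therefore a sum over pairs $\mu,\mu'\in\Lambda$ with $|\mu|<|J_0|$ and $|\mu'|<|V|/2$. Each term is the flux through a small torus $|\xi-\mu|=|\zeta-\mu'|=\epsilon$.

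Write $\nu(\mu)=l_1+l_2$ for $\mu=\frac{2\pi}3(l_1+l_2\omega)$. Equation~(\ref{lattice}) gives the exact relation
\begin{equation}
\U(\mu+\delta\xi,\mu'+\delta\zeta)=\omega^{\nu(\mu)+\nu(\mu')}\,\U(\delta\xi,\delta\zeta)\;.
\end{equation}
On the small torus, $\U(\delta\xi,\delta\zeta)=\exp[-\ii\epsilon(H_0+O(\epsilon))]$, where $H_0$ is the static Harper Hamiltonian at flux $1/3$. Its bands $j=-1,0,1$ are separated and have Chern numbers $(1,-2,1)$~\cite{TKNN}, which we write as $-2\re\omega^j$.

Multiplication by $\omega$ lowers all quasienergies by $2\pi/3$. Restoring Eq.~(\ref{labels}) then moves the lowest band to the top, so band $j$ of $\omega\U$ is band $j+1$ of $\U$, modulo $3$. Hence
\begin{equation}
\mathcal C_j=-2\re\sum_{\mu,\mu'}\omega^{j+\nu(\mu)+\nu(\mu')}
=-2\re\left[\omega^jD(|J_0|)\,D(|V|/2)\right]\;.
\end{equation}

Let $n_i$ be the number of lattice points in a disk about the origin with $\nu\equiv i$ modulo $3$. The symmetry $\mu\to-\mu$ gives $n_1=n_2$. So $D=n_0-n_1$ is an integer, and Eq.~(\ref{chern}) follows. The rotation $\mu\to\omega\mu$ preserves $\nu$ modulo $3$ and fixes only the origin. Thus $n_0\equiv1$ and $n_1\equiv0$ modulo $3$, which gives $D\equiv1$ modulo $3$. \qed

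\begin{thebibliography}{99}
\bibitem{Leboeuf} P.~Leboeuf, J.~Kurchan, M.~Feingold, and D.~P.~Arovas, Phys. Rev. Lett. \textbf{65}, 3076 (1990).
\bibitem{HoGong} D.~Y.~H.~Ho and J.~Gong, Phys. Rev. Lett. \textbf{109}, 010601 (2012).
\bibitem{Wang} H.~Wang, D.~Y.~H.~Ho, W.~Lawton, J.~Wang, and J.~Gong, Phys. Rev. E \textbf{88}, 052920 (2013); arXiv:1306.6128.
\bibitem{HoGong2} D.~Y.~H.~Ho and J.~Gong, Phys. Rev. B \textbf{90}, 195419 (2014); arXiv:1403.7262.
\bibitem{BRZG} R.~W.~Bomantara, G.~N.~Raghava, L.~Zhou, and J.~Gong, Phys. Rev. E \textbf{93}, 022209 (2016); arXiv:1512.00202.
\bibitem{Umer} M.~Umer, R.~W.~Bomantara, and J.~Gong, Phys. Rev. B \textbf{103}, 094309 (2021); arXiv:2009.09189.
\bibitem{TypeII} R.~W.~Bomantara and J.~Gong, Phys. Rev. B \textbf{94}, 235447 (2016).
\bibitem{Li} L.~Li, C.~H.~Lee, and J.~Gong, Phys. Rev. Lett. \textbf{121}, 036401 (2018).
\bibitem{Xiong} T.-S.~Xiong, J.~Gong, and J.-H.~An, Phys. Rev. B \textbf{93}, 184306 (2016); arXiv:1601.04437.
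\bibitem{Pinter} G.~Pint\'er, G.~Frank, D.~Varjas, and A.~P\'alyi, arXiv:2202.05825.
\bibitem{Frank} G.~Frank, A.~P\'alyi, G.~Pint\'er, and D.~Varjas, arXiv:2507.17485.
\bibitem{Wilkinson} M.~Wilkinson and E.~J.~Austin, Phys. Rev. A \textbf{47}, 2601 (1993).
\bibitem{Jarlskog} C.~Jarlskog, Phys. Rev. Lett. \textbf{55}, 1039 (1985).
\bibitem{Chambers} W.~G.~Chambers, Phys. Rev. \textbf{140}, A135 (1965).
\bibitem{TKNN} D.~J.~Thouless, M.~Kohmoto, M.~P.~Nightingale, and M.~den~Nijs, Phys. Rev. Lett. \textbf{49}, 405 (1982).
\bibitem{Thouless} D.~J.~Thouless, Phys. Rev. B \textbf{27}, 6083 (1983).
\bibitem{Dries} L.~van~den~Dries, \emph{Tame Topology and O-minimal Structures} (Cambridge University Press, Cambridge, 1998).
\bibitem{DriesMiller} L.~van~den~Dries and C.~Miller, Duke Math. J. \textbf{84}, 497 (1996).
\bibitem{Yomdin} Y.~Yomdin and G.~Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Mathematics Vol.~1834 (Springer, Berlin, 2004).
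\bibitem{Khovanskii} A.~G.~Khovanskii, \emph{Fewnomials} (American Mathematical Society, Providence, 1991).
\bibitem{Nazarov} F.~Nazarov and M.~Sodin, J. Math. Phys. Anal. Geom. \textbf{12}, 205 (2016).
\end{thebibliography}
\end{document}
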